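# Activated scaling at arbitrary disorder strength in the many-color Ashkin–Teller chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder is believed to turn the first-order transition of the $N$-color Ashkin–Teller chain into a critical point with activated scaling. The evidence comes from simulations and from a renormalization group that is controlled only at strong disorder. We prove activated scaling for many colors, with no assumption on the disorder strength. For chains of length $1\ll L\ll N/\ln N$, the gap has the Fisher–Young distribution, the tunneling exponent is exactly $\psi=1/2$, and the typical correlation is a stretched exponential with the same exponent. At fixed large $N$ and $L\to\infty$, there is a Griffiths–McCoy phase whose dynamical exponent grows as the inverse distance from the transition and reaches at least order $(N/\ln N)^{1/2}$. The amplitude of the activated law diverges as the disorder is switched off.

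## I. Introduction

Quenched disorder in a quantum system is constant in imaginary time, so rare regions can have very slow dynamics. The best understood example is the random transverse-field Ising chain and its layered classical version [1–3]. At criticality the gap obeys $-\ln\Delta\sim L^{\psi}$ with $\psi=1/2$. At a distance $\delta$ inside the paramagnet, $\Delta\sim L^{-z}$ with $z\propto1/\delta$.

Much less is known when the clean transition is first order, as in the Ashkin–Teller model with $N\ge3$ colors [4]. Bond disorder removes the latent heat [5], but the rounding theorems do not say what replaces it. The strong-disorder renormalization group predicts infinite-randomness behavior for Potts and Ashkin–Teller chains [6,7].

Bellafard and Chakravarty [8] simulated three colors and found activated scaling, with $\psi\approx0.37$ and an uncertainty range of $0.3$–$0.5$. Ibrahim and Vojta [9] obtained $\psi=1/2$ at stronger disorder and attributed the difference to a slow crossover. We know of no published derivation of activated scaling in this model that starts from weak or moderate disorder.

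Here we give one, with $\eta=(\ln N/N)^{1/2}$ as the only small parameter. We trap one color between two layered Ising models and show that their couplings are close to a self-consistent field. We then prove that this field generates a random walk with finite, nonzero variance, even though the clean self-consistent solution jumps at the transition. The results require large $N$ and do not settle the case $N=3$.

Section II introduces the model and the Ising comparison. Section III locates the critical point. The gap and the correlation function are treated in Secs. IV and V, the Griffiths–McCoy phase in Sec. VI, and weak disorder in Sec. VII. Section VIII discusses the results.

## II. The Model

Like Refs. [8,9], we use the discrete imaginary-time action. There are $L$ columns with free ends and $L_\tau$ time slices, periodic in time. Edges are grouped into *layers*. Layer $x=2j-1$ consists of the temporal edges of column $j$. Layer $x=2j$ consists of the spatial edges between columns $j$ and $j+1$. With $b_\alpha(e)$ the product of the spins $S_\alpha=\pm1$ at the ends of $e$,

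$$
\mathcal S=-\sum_x\sum_{e\in x}\Big[J_x\sum_\alpha b_\alpha(e)+\frac{g_x}{N}\sum_{\alpha<\beta}b_\alpha(e)b_\beta(e)\Big].\tag{1}
$$

We write $J_x=t+\xi_x$, where $t$ is the tuning parameter, and assume the following.

- All $\xi_x$ and $g_x$ are independent, with laws that depend only on the parity of $x$.
- The $g_x$ lie in $[g_-,g_+]$ with $g_->0$. They may be constant.
- Each $\xi_x$ has a compactly supported density $p$, absolutely continuous on $\mathbb R$, with $\int p'^2/p<\infty$. It may be arbitrarily narrow.
- The parameter $t$ ranges over a compact interval on which $\zeta_0=\min J-g_+>0$.

The last condition keeps each color ferromagnetic whatever the other colors do. Constants $c,C,N_0$ depend on these data but not on $N$, $L$ or $t$. The disorder average is $\mathbb E$.

We take $L_\tau\to\infty$ first. The gap $\Delta_L$ is the exponential decay rate in time of the autocorrelation of a spin of one color in the first column. The equal-time correlation of that color between the two end columns is $\mathcal C_L$.

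We also use the model on an interval $I$ of layers. If the next layer outside $I$ is spatial, it is deleted, which gives a *free* end. If it is temporal, its column is frozen to $+1$, which gives a *wired* end. An interval is called free or wired if both its ends are. The chain itself is the free interval $[1,2L-1]$.

By the Griffiths inequalities [10], expectations of spin products are nonnegative and increase with every coupling. Hence $\ln Z$ is convex and supermodular in the couplings, the latter meaning that its mixed derivatives are nonnegative.

### A. One color between two Ising models

Put $n=N-1$, $\kappa_x=g_x/N$ and

$$
\hat m_e=\frac1n\sum_{\beta\ge2}b_\beta(e),\qquad y=\frac{e^{4g_+/N}-1}{1-e^{-2\zeta_0}} .
$$

Let $\langle\cdot\rangle^\pm$ be the $n$-color models with four-spin couplings $\kappa_x$ and two-spin couplings

$$
J_x^-=J_x-\kappa_x,\qquad J_x^+=J_x-\kappa_x+\tfrac12\ln(1+y).
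$$

Both differ from $J_x$ by $O(1/N)$. For any edge $e\in x$, define

$$
\Lambda_x^\pm=J_x+\tfrac12\ln\big\langle e^{2n\kappa_x\hat m_e}\big\rangle^\pm .\tag{2}
$$

**Lemma 1.** For every $N\ge2$ and every sample, each two-point function of color 1 lies between those of the Ising models with couplings $\Lambda^-$ and $\Lambda^+$.

*Proof.* We use a random-cluster representation of the kind introduced in Ref. [11]. Let $q_\alpha=(1+b_\alpha)/2$ and $\zeta=J-n\kappa\ge\zeta_0$.

Given the other colors, color 1 has couplings $\tilde J_e=J+n\kappa\hat m_e$, and

$$
e^{\tilde Jb_1}=e^{-\tilde J}\big[1+(e^{2\tilde J}-1)q_1\big].
$$

Call an edge open if the second term is chosen, and sum over the spins of color 1. Given the set $\mathcal O$ of other open edges, the odds that $e$ is open are

$$
2^{-\chi}\big(\langle e^{2\tilde J_e}\rangle_{\mathcal O}-1\big).\tag{3}
$$

Here $\chi=0$ if $\mathcal O$ connects the ends of $e$, and $\chi=1$ otherwise. The state $\langle\cdot\rangle_{\mathcal O}$ is the model with couplings $J^-$, carrying on each edge of $\mathcal O$ the extra factor

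$$
e^{2\tilde J}-1=\sum_{B\subset\{2,\dots,N\}}c_B\prod_{\beta\in B}q_\beta .
$$

The coefficients are $c_\emptyset=e^{2\zeta}-1$ and $c_B=e^{2\zeta}(e^{4\kappa}-1)^{|B|}$ for $B\neq\emptyset$. By the choice of $y$, the ratio $c_By^{-|B|}$ decreases with $B$.

The edge weight of the $+$ model is proportional to

$$
\prod_\beta\big[1+(e^{2\zeta}-1)q_\beta\big]\big[1+yq_\beta\big]\prod_{\beta<\beta'}\big[1+(e^{4\kappa}-1)q_\beta q_{\beta'}\big].
$$

Expand it, and call each nontrivial term chosen a mark. A mark joins the ends of its edge in the colors it involves. The marks have a product weight times $\prod_\beta2^{k_\beta}$, where $k_\beta$ counts the clusters of color $\beta$. This weight is log-supermodular, so the FKG inequality holds [12].

Let $B_e$ be the set of colors with a $y$-mark on $e$. The mark law of $\langle\cdot\rangle_{\mathcal O}$ is that of the $+$ model, reweighted by $c_{B_e}y^{-|B_e|}$ on the edges of $\mathcal O$ and by $\mathbf 1[B_e=\emptyset]$ elsewhere. This factor is decreasing, so the $+$ model dominates.

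Conditional on all the $B_e$, the remaining marks increase stochastically with these sets. The choice $B_e\equiv\emptyset$ gives the $-$ model, which is therefore dominated.

Given the marks, the colors are independent, and $q_\beta(e)$ has mean $1$ if the ends of $e$ are connected in color $\beta$ and mean $1/2$ otherwise. The conditional mean of $e^{2\tilde J_e}$ is thus increasing in the marks, and

$$
e^{2\Lambda^-_x}\le\langle e^{2\tilde J_e}\rangle_{\mathcal O}\le e^{2\Lambda_x^+}.
$$

So the odds (3) lie between those of the two Ising random-cluster measures. Holley's criterion [12] orders the three measures, and two-point functions are connection probabilities. The inequalities persist as $L_\tau\to\infty$. ∎

### B. The layered Ising model

Consider Ising couplings $\Lambda_x$ in a fixed compact subset of $(0,\infty)$. Put $a_x=\Lambda_x$ for even $x$, $\tanh a_x=e^{-2\Lambda_x}$ for odd $x$, and $a_{2L}=0$.

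In terms of Majorana operators [13], the transfer matrix is proportional to $W_{\rm e}^{1/2}W_{\rm o}W_{\rm e}^{1/2}$. Here $W_{\rm o}$ and $W_{\rm e}$ are $\exp\sum_x ia_x\gamma_x\gamma_{x+1}$, summed over odd and even $x$ respectively.

Multiply the even Majorana operators by $i$ and choose signs suitably. Conjugation by $W_{\rm o}^{1/2}$ or $W_{\rm e}^{1/2}$ then acts on each of its pairs $(x,x+1)$ as a hyperbolic rotation by $a_x$. Call these matrices $Q_{\rm o}$ and $Q_{\rm e}$. The transfer matrix acts as $Q^TQ$, where $Q=Q_{\rm o}Q_{\rm e}\in O(L,L)$.

In the (odd, even) basis, the Cartan decomposition is

$$
Q=\begin{pmatrix}O_1&0\\0&O_2\end{pmatrix}\begin{pmatrix}\cosh\frac\varepsilon2&\sinh\frac\varepsilon2\\ \sinh\frac\varepsilon2&\cosh\frac\varepsilon2\end{pmatrix}\begin{pmatrix}O_3&0\\0&O_4\end{pmatrix},\tag{4}
$$

where the $O_i$ are orthogonal and $\varepsilon$ is the diagonal matrix of fermion energies. The upper right block $M$ of $Q$ therefore has singular values $s_k=\sinh(\varepsilon_k/2)$. Direct multiplication shows that it is bidiagonal:

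$$
M_{jj}=\mu_{2j-1},\qquad M_{j+1,j}=\mu_{2j},\qquad \mu_x=\sinh a_x\cosh a_{x+1}.
$$

Let $P_0=1$, $P_1=\omega$ and $P_{k+1}=\omega P_k+\mu_k^2P_{k-1}$, so that $P_{2L}=\prod_k(\omega^2+s_k^2)$. With $\omega=\sin(\theta/2)$, the quantity $F=\lim L_\tau^{-1}\ln Z$ is

$$
F=\frac12\sum_{x\ \rm odd}\ln(2\sinh2\Lambda_x)+\frac1{2\pi}\int_0^\pi\ln\big[4^LP_{2L}(\omega)\big]\,d\theta.\tag{5}
$$

For a general interval $I$, we obtain $F_I$ by setting $a_x=0$ outside $I$ and restricting the first sum to $I$.

As for the continuous-time chain [14], the gap is controlled by a walk. Define

$$
u_j=2\Lambda_{2j-1}+\ln\tanh\Lambda_{2j},\qquad V_j=\sum_{k=1}^{j-1}u_k,\qquad R_L=\max_{1\le j\le i\le L}(V_i-V_j).\tag{6}
$$

For $i\ge j$,

$$
|(M^{-1})_{ij}|=\frac1{\mu_{2i-1}}\prod_{k=j}^{i-1}\frac{\mu_{2k}}{\mu_{2k-1}}=e^{V_i-V_j+O(1)},
$$

and the other entries vanish. The norm of $M^{-1}$ lies between its largest entry and $L$ times that entry.

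The Ising gap equals $\min_k\varepsilon_k$. Indeed, Perron–Frobenius in the $\sigma^x$ basis shows that a spin operator has a nonzero matrix element between the leading even and odd states. Therefore

$$
-\ln\Delta_L^{\rm Ising}=R_L+O(\ln L).\tag{7}
$$

## III. Critical Point

The large-$N$ saddle point [4], adapted to layered couplings, is

$$
\Phi_I=\max_{\phi\in[0,g_+]^I}\Psi_I(\phi),\qquad \Psi_I(\phi)=F_I(J+\phi)-\sum_{x\in I}\frac{\phi_x^2}{2g_x}.\tag{8}
$$

We study this problem here and connect it to finite $N$ in Sec. IV.

Every maximizer satisfies $\phi_x=g_xm_x$ with $m_x=\partial F_I/\partial\Lambda_x\in[0,1]$. Allowing $\phi_x\in[-g_x,0)$ would not raise the maximum. The function $\Phi_I$ is convex in $J$, with subgradient $m$.

The maximizers of a continuous supermodular function on a box form a lattice. The largest maximizer can only increase when an increasing function is added [15]. Let $m_x(I)$ refer to the largest maximizer of (8). The Griffiths inequalities then give two properties.

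- The field $\phi$ increases with every $J_y$ and every $g_y$.
- For $x\in I\subset I'$, we have $m_x(I)\le m_x(I')$ if $I$ is free, and $m_x(I)\ge m_x(I')$ if $I$ is wired.

For $r\ge2$, let $d_x(r)$ be the difference between the values of $m_x$ on the largest wired and the largest free interval inside $[x-r,x+r]$. It decreases with $r$, and it bounds the effect on $m_x$ of any change outside this window. Put

$$
D(r)=\mathbb E\,[d_0(r)+d_1(r)].
$$

We need $D$ to be summable. This is the main difficulty, because near a first-order transition a boundary can switch a long stretch from one phase to the other. We start with a bound at fixed couplings. Let $h(k)=\ln(k+1)/k$.

**Lemma 2.** Suppose two layered Ising models have the same couplings on an interval $U$, but different couplings or boundary conditions outside it. Let $\Gamma$ be the difference of their values of $F$, viewed as a function of the couplings in $U$.

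(a) If $x$ is at distance $k$ from $U^c$, then $|\partial\Gamma/\partial\Lambda_x|\le Ch(k)$.

(b) Changing all couplings at distance at least $k$ from $U^c$ changes $\Gamma$ by at most $Ch(k)$.

*Proof.* The ratio $\rho_k=P_k/P_{k-1}$ obeys $\rho_{k+1}=\omega+\mu_k^2/\rho_k$. Hence $\omega\le\rho_k\le C/\omega$ and

$$
\left|\frac{\partial\ln\rho_{k+1}}{\partial\ln\rho_k}\right|=1-\frac{\omega}{\rho_{k+1}} .
$$

Of any two consecutive ratios, one is at most $1+\max\mu^2$. After $k$ common steps, the values of $\ln\rho$ in the two models therefore differ by at most $C\ln(2/\omega)e^{-c\omega k}$. The $\theta$ integral of this bound is at most $Ch(k)$.

The same holds for the polynomials $\bar P$ and ratios $\bar\rho$ built from the right end. At any position $x$,

$$
P_{2L}=P_x\,\bar P_{x+1}\Big(1+\frac{\mu_x^2}{\rho_x\bar\rho_{x+1}}\Big).\tag{9}
$$

For (a), note that $\Lambda_x$ enters only $\mu_{x-1}$ and $\mu_x$. By (9), the derivatives of $\ln P_{2L}$ with respect to these two variables are uniformly Lipschitz in $\ln\rho$ and $\ln\bar\rho$. For bounded $k$, the bound $0\le\partial F/\partial\Lambda_x\le1$ suffices.

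For (b), change the left exterior first and apply (9) just to the left of the couplings being varied. The change of $\ln P_x$ does not depend on those couplings, and the logarithm of the last factor is Lipschitz in $\ln\rho_x$. Then treat the right exterior in the same way. ∎

**Lemma 3.** $D(r)\le Cr^{-4/3}$.

*Proof.* We adapt the surface-tension argument of Aizenman and Peled for the random-field Ising model [16]. Lemma 2 replaces the finite interaction range used there.

Take the wired interval $I^1=[-8r,8r]$, the free interval $I^0=[-8r+1,8r-1]$, and the block $B=[-r,r-1]$. Put $G=\Phi_{I^1}-\Phi_{I^0}$. For $x\in B$, almost everywhere,

$$
\partial G/\partial J_x=m_x(I^1)-m_x(I^0)\ge d_x(10r).
$$

Let $G_{\max}$ and $G_{\min}$ be the values of $G$ when all $J_x$ in $B$ are at the top, respectively the bottom, of their supports. The difference $\Omega=G_{\max}-G_{\min}$ is independent of these couplings. Integration by parts gives

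$$
rD(10r)\le\mathbb E\Big[(G-G_{\min})\sum_{x\in B}\frac{-p'(\xi_x)}{p(\xi_x)}\Big]\le C\sqrt r\;\mathbb E\,\Omega,\tag{10}
$$

because the summands are independent, with mean zero and finite variance.

To bound $\Omega$, let $\phi$ be the maximizer on $I^1$ with maximal couplings in $B$. Let $\phi'$ be the maximizer on $I^0$ with minimal couplings in $B$. Exchange the two configurations, together with their $J_x$, on $U=[-5r,5r]$. This gives trial fields for the other two maxima that appear in $\Omega$. The quadratic terms cancel, and

$$
\Omega\le\Gamma(\Lambda_U)-\Gamma(\Lambda'_U).
$$

Here $\Lambda$ and $\Lambda'$ are the two sets of total couplings, and $\Gamma$ is as in Lemma 2 for their two exteriors.

On $3r\le|x|\le5r$, the window $[x-r,x+r]$ avoids both $B$ and the ends. So $|\Lambda_x-\Lambda'_x|\le g_+d_x(r)$ there. Use Lemma 2(a) on these layers and Lemma 2(b) on $|x|<3r$. This yields

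$$
\mathbb E\,\Omega\le C\ln^2(r+1)\,D(r)+Ch(r).
$$

By (10), the sequence $A_k=10^{4k/3}D(10^k)$ satisfies

$$
A_{k+1}\le Ck^2\,10^{-k/2}A_k+Ck\,10^{-k/6}.
$$

It is therefore bounded. Monotonicity of $D$ completes the proof. ∎

It follows that $m_x(I)$ has a limit $m_x$ as $I\uparrow\mathbb Z$, independent of boundary conditions, and that

$$
\mathbb E\sum_{x\in I}|m_x(I)-m_x|\le C.\tag{11}
$$

From now on $\Lambda_x=J_x+g_xm_x$, and $u_j$, $V_j$, $R_L$ refer to these couplings unless stated otherwise. The drift of the walk is $v(t)=\mathbb E\,u_1$.

**Lemma 4.** For $s>0$,

$$
\mathbb E\,[m_x(t+s)-m_x(t)]\le Cs,\qquad 2s\le v(t+s)-v(t)\le Cs .\tag{12}
$$

The covariances of the $u_j$ are nonnegative, and $\sigma^2=\sum_{k\in\mathbb Z}{\rm Cov}(u_0,u_k)$ satisfies

$$
4\,{\rm Var}\,\xi_1\le\sigma^2\le C .
$$

The centered walk, rescaled by $\sigma\sqrt L$, converges to standard Brownian motion.

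*Proof.* Work on a large interval centered at $x$. Shift the laws of the $J_y$ one at a time, from the outside in. Each shift has total variation at most $Cs$.

When $J_y$ is shifted, all nearer couplings still have their original law. So $\mathbb E\,m_x$ changes by at most $CsD(|x-y|-1)$, or by $Cs$ if $|x-y|\le2$. The sum over $y$ converges by Lemma 3, which proves both upper bounds in (12).

The quantity $u_j-2J_{2j-1}$ increases with all the independent variables. This gives the lower bound in (12). By the Harris inequality it also gives ${\rm Cov}(u_1,\xi_1)\ge2\,{\rm Var}\,\xi_1$, and hence ${\rm Var}\,u_1\ge4\,{\rm Var}\,\xi_1$.

As increasing functions of independent variables, the $u_j$ are associated. Approximating $u_0$ and $u_k$ on disjoint windows gives

$$
0\le{\rm Cov}(u_0,u_k)\le CD(k-1)\qquad(k\ge3),
$$

so $\sigma^2\le C$. Finally, a stationary associated sequence with $0<\sigma^2<\infty$ obeys the invariance principle, by the theorem of Newman and Wright [17]. ∎

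The drift is continuous and strictly increasing. We assume that it vanishes at an interior point $t_c$ of the range of $t$. This holds, for example, if all $J+g_+$ are below Onsager's value $K_c=\frac12\ln(1+\sqrt2)$ at one end of the range and all $J$ exceed $K_c$ at the other.

From here on, $\sigma$ is evaluated at $t_c$. Neither depends on $N$. Section VI shows that the transition at finite $N$ takes place within $O(\eta)$ of $t_c$.

## IV. Finite-Size Scaling

Write $\Lambda^\pm_x(I)$ for the couplings (2) computed on an interval $I$.

**Lemma 5.** For $N\ge N_0$ and every free or wired interval $I$,

$$
\mathbb E\sum_{x\in I}|\Lambda_x^\pm(I)-\Lambda_x|\le C(1+\eta|I|).
$$

*Proof.* Add a small source $s_x$ to each $J_x^\pm$, and let $F^\pm(s)=\lim(nL_\tau)^{-1}\ln Z^\pm$. We first show that

$$
|F^\pm(s)-\Phi_I(J+s)|\le C\eta^2|I|.\tag{13}
$$

Up to $O(1)$ per edge, the Boltzmann exponent is $n\sum_e[(J+s)\hat m_e+g\hat m_e^2/2]$. For every $\phi$,

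$$
g\hat m^2/2\ge\phi\hat m-\phi^2/2g,
$$

with equality at $\phi=g\hat m$. The inequality decouples the colors and gives the lower bound in (13).

For the upper bound, split the partition sum according to the $N$ possible values of each $\hat m_e$ and use the equality. This bounds the sum by

$$
N^{|I|L_\tau}\max_{(\phi_e)}\Big[Z_{\rm Ising}(J+s+\phi)\,e^{-\sum_e\phi_e^2/2g}\Big]^n ,\qquad|\phi_e|\le g.
$$

All these Ising couplings are positive, so the logarithm of the bracket is supermodular. Its largest maximizer is invariant under time translations. The maximum may therefore be taken over static fields, and (13) follows.

Next let $m_x^\pm=\langle\hat m_e\rangle^\pm=\partial F^\pm/\partial s_x$, and let $X=\{x:m_x^\pm>m_x(I)\}$. Apply (13) at $s=0$ and at $s=\eta\mathbf 1_X$. Convexity of $F^\pm$ and $\Phi_I$, and monotonicity of $m(I)$, give

$$
\sum_{x\in X}m_x^\pm\le\sum_{x\in X}m_x(I;t+\eta)+C\eta|I| .
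$$

The source $-\eta\mathbf 1_{I\setminus X}$ gives the corresponding lower bound on the complement. Equations (11) and (12) hold on a slightly enlarged range of $t$, so

$$
\mathbb E\sum_{x\in I}|m_x^\pm-m_x|\le C(1+\eta|I|).
$$

Finally, (2) gives

$$
\Lambda_x^\pm(I)=J_x+g_xm_x^\pm+O\big(N^{-1}+{\rm Var}^\pm\hat m_e\big).
$$

By the Griffiths inequalities, $n\,{\rm Var}^\pm\hat m_e\le\partial m_x^\pm/\partial J_x$. Since $0\le m^\pm_x\le1$ and $p$ is bounded, averaging over $J_x$ gives $\mathbb E\,{\rm Var}^\pm\hat m_e\le C/N$. ∎

**Theorem 1.** For $N\ge N_0$ and $L\ge2$,

$$
\mathbb E\,\big|\ln\Delta_L+R_L\big|\le C(\ln L+\eta L).\tag{14}
$$

Suppose $L,N\to\infty$ with $L\ln N/N\to0$ and $(t-t_c)^2L\to0$. Then, for $a>0$,

$$
\mathbb P\Big(\frac{-\ln\Delta_L}{\sigma\sqrt L}\le a\Big)\longrightarrow\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2/8a^2}.\tag{15}
$$

*Proof.* By Lemma 1, $\Delta_L$ lies between the Ising gaps for $\Lambda^+$ and $\Lambda^-$. Each is given by (7), and

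$$
|R_L(\Lambda^\pm)-R_L(\Lambda)|\le C\sum_x|\Lambda_x^\pm-\Lambda_x| .
$$

Lemma 5 now gives (14).

In the stated limit, the right side of (14) is $o(\sqrt L)$. By (12) and monotonicity, replacing $t$ by $t_c$ also changes $R_L$ by $o(\sqrt L)$ in mean. By Lemma 4, $R_L/(\sigma\sqrt L)$ converges in law to

$$
\mathcal R=\max_{0\le s\le s'\le1}(\mathcal B_{s'}-\mathcal B_s),
$$

where $\mathcal B$ is a standard Brownian motion. By Lévy's identity, $\mathcal R$ has the law of $\max_{[0,1]}|\mathcal B|$, whose distribution function is the series in (15). ∎

Thus $\psi=1/2$. Equation (15) is the distribution that Fisher and Young obtained for the random Ising chain [3].

## V. Correlation Function

The simulations of Ref. [8] were consistent with a stretched-exponential typical correlation with exponent $1/2$. For the end-to-end correlation we obtain both the exponent and the constant.

**Theorem 2.** In the limit of Theorem 1, the pair $(-\ln\Delta_L,-\ln\mathcal C_L)/(\sigma\sqrt L)$ converges in law to $(\mathcal R,\mathcal R-\mathcal B_1)$. Moreover,

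$$
\mathbb E\ln\mathcal C_L=-(1+o(1))\,\sigma\sqrt{\pi L/2}.
$$

*Proof.* Consider first a layered Ising model. In the even sector, the product of the two end spins is $\pm i\gamma_1\gamma_{2L}$. By (4), its expectation is $|(O_3^TO_4)_{1L}|$.

Let $A$ be the upper left block of $Q$. Equation (4) gives $O_3^TO_4=A^TMf(M^TM)$, where

$$
f(s^2)=\frac1{s\sqrt{1+s^2}}=\frac1\pi\int_0^\pi\frac{d\theta}{s^2+\omega^2}.
$$

The first column of $A$ is $(\cosh a_1,0,\dots,0)^T$. The corner element of a tridiagonal resolvent is the product of the off-diagonal entries divided by the determinant. Hence

$$
\mathcal C_L^{\rm Ising}=\frac{\cosh a_1}\pi\int_0^\pi\frac{\prod_x\mu_x}{P_{2L}(\omega)}\,d\theta=e^{V_L+O(1)}\int_0^\pi\prod_k\frac{s_k^2}{s_k^2+\omega^2}\,d\theta .
$$

Keeping only the factor with the smallest $s_k$ bounds the last integral above by $Cs_{\min}$. Restricting to $\omega\le s_{\min}/\sqrt L$ bounds it below by $cs_{\min}/\sqrt L$. So

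$$
\ln\mathcal C_L^{\rm Ising}=V_L-R_L+O(\ln L).
$$

Lemmas 1 and 5 now give

$$
\mathbb E\,|\ln\mathcal C_L-V_L+R_L|\le C(\ln L+\eta L),
$$

and the joint limit follows as before. The maximal inequality for associated variables [17] bounds $\mathbb E\,R_L^2/L$ at $t_c$, so the means converge too. Finally, $\mathbb E\,\mathcal R=\sqrt{\pi/2}$. ∎

## VI. Griffiths–McCoy Phase

We now fix $N$ and let $L\to\infty$. Put $\delta=t_c-t$. Let $z_-$ and $z_+$ be the lower and upper limits of $-\ln\Delta_L/\ln L$.

**Theorem 3.** There are constants $A$ and $\delta_0$ such that the following hold almost surely for $N\ge N_0$ and $|\delta|\le\delta_0$.

(a) If $\delta\ge A\eta$, then $c/\delta\le z_-\le z_+\le C/\delta$.

(b) If $|\delta|\le A\eta$, then $z_-\ge c\,(N/\ln N)^{1/2}$.

(c) If $\delta\le-A\eta$, then $\Delta_L$ decays exponentially in $L$.

*Proof.* Divide the chain into blocks of $2r$ layers, the first being $[1,2r]$. By the Griffiths inequalities, the couplings $\Lambda^-$ of the chain are at least those computed on the free interval $[1,2r-1]$. The couplings $\Lambda^+$ are at most those computed on the wired interval $[2,2r]$.

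Sum the increments (6) using these block couplings, and allow a constant for the omitted layer. This produces two i.i.d. sequences $Y_k^-$ and $Y_k^+$. The first bounds the block increments of the $\Lambda^-$ walk from below. The second bounds those of the $\Lambda^+$ walk from above. By Lemma 5,

$$
|Y^\pm|\le Cr,\qquad\mathbb E\,\Big|Y^\pm_1-\sum_{j=1}^ru_j\Big|\le C_1(1+\eta r).\tag{16}
$$

Take $A=2C_1$.

*Ordered side.* If $\delta\le-A\eta$, then (12) and (16) give $\mathbb E\,Y^->0$ for large $r$. The law of large numbers, Lemma 1 and (7) prove (c).

*Upper bound on $z$.* Let $\delta\ge A\eta$ and $r=\lceil A/\delta\rceil$. Equations (12) and (16) give $\mathbb E\,Y^+\le-\delta r$. Together with the covariance bound of Lemma 4, they also give $\mathbb E\,(Y^+)^2\le Cr$.

For $\lambda=c\delta$ with $c$ small, we have $\lambda|Y^+|\le1$ and

$$
\mathbb E\,e^{\lambda Y^+}\le1-\lambda\delta r+C\lambda^2r\le1 .
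$$

The probability that some sum of consecutive $Y^+_k$ in the chain exceeds $4\lambda^{-1}\ln L$ is thus at most $L^{-2}$. The Borel–Cantelli lemma and (7) give $z_+\le C/\delta$.

*Lower bound on $z$.* Tilt the law of every $J_x$ in a block by $e^{\lambda J_x}$, with $0<\lambda\le1$. This increases each $J_x$ stochastically and raises its mean by at least $c\lambda$. The relative entropy per block is at most $Cr\lambda^2$.

By (2), the quantity $Y^-_1-2\sum_{j<r}J_{2j-1}$ increases with every $J_x$. The tilt therefore raises the mean of $Y^-$ by at least $c\lambda(r-1)$.

Choose $\lambda=A'(|\delta|+\eta)$ and $r\ge A'/\lambda$, with $A'$ large. We have $\lambda\le1$ if $\delta_0$ is small and $N_0$ is large. By (12) and (16), the tilted mean of $Y^-$ is at least $2c'\lambda r$. A change of measure and the law of large numbers then give, for all large $K$,

$$
\mathbb P\Big(\sum_{k\le K}Y_k^-\ge c'\lambda rK\Big)\ge e^{-C'\lambda^2rK}.
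$$

Take $K=\lfloor\ln L/(2C'\lambda^2r)\rfloor$, so that the right side is at least $L^{-1/2}$. The chain contains of order $L/\ln L$ independent stretches of $K$ blocks. Almost surely, one of them realizes the event for every large $L$.

Hence $R_L(\Lambda^-)\ge c\lambda^{-1}\ln L$. Since $\|M^{-1}\|$ is at least its largest entry, $-\ln\Delta_L\ge R_L(\Lambda^-)-C$. So $z_-\ge c/(|\delta|+\eta)$, which completes (a) and (b). ∎

## VII. Weak Disorder

For a layered Ising model with disorder of width $w$, the amplitude $\sigma$ is proportional to $w$. A rounded first-order transition behaves in the opposite way.

**Theorem 4.** Let $g_x=g$ with $0<g<K_c/2$, and replace $\xi_x$ by $w\xi_x$. Then $\sigma\to\infty$ as $w\to0$.

*Proof.* For small $w$, the point $t_c$ exists and stays in a compact subset of $(g,\infty)$. Take any sequence $w\to0$. Along a subsequence, $t_c\to t_0$ and the field $\phi=gm$ converges in law to a field $\phi^*$. This limit is stationary under shifts by two layers.

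Cutting a free interval $I$ out of a longer one changes $F$ by a bounded amount. So $\Psi_I(\phi)\ge\Phi_I-C$, with $C$ independent of $w$ and $I$. The limit $\phi^*$ satisfies the same bound for the clean functional with $J\equiv t_0$. So does its translate $\phi'_x=\phi^*_{x+2}$.

For $x\ne y$ away from the ends of $I$, we have $\partial_x\partial_yF_I\ge c_{|x-y|}>0$. To see this, take disjoint edges $ab$ and $a'b'$ in the two layers. By FKG, the covariance of their energies is at least the probability that $a\leftrightarrow a'$ and $b\leftrightarrow b'$ in two distinct clusters. For a suitable labeling, this event can be forced by fixing finitely many edges.

Now use $\phi^*\vee\phi'$ and $\phi^*\wedge\phi'$ as trial fields. This gives

$$
\sum_{x,y}c_{|x-y|}\,(\phi^*_x-\phi'_x)_+\,(\phi'_y-\phi^*_y)_+\le2C
$$

for every $I$, where the sum runs over such pairs. By stationarity, each term vanishes almost surely.

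Thus either $\phi^*\ge\phi'$ everywhere or $\phi^*\le\phi'$ everywhere. A stationary monotone sequence is constant, so $\phi^*$ has period two. Dividing the bound on $\Psi_I$ by $|I|$ shows that $(\phi_1^*,\phi_2^*)$ maximizes

$$
f_{\rm O}(t_0+\phi_1,t_0+\phi_2)-\frac{\phi_1^2+\phi_2^2}{2g},\tag{17}
$$

where $f_{\rm O}$ is Onsager's $\ln Z$ per site.

Maximizers of (17) are interior, because the Ising bond energies lie strictly between $0$ and $1$. None lies on the Ising critical line $2\Lambda_1+\ln\tanh\Lambda_2=0$. There the specific heat diverges [13], which makes (17) strictly convex in the temperature direction. This is also why the clean large-$N$ transition is first order [4].

The set of maximizers is compact, so the corresponding increments satisfy $|u|\ge u_*>0$. Since covariances are nonnegative and $v(t_c)=0$, for every $K$,

$$
\sigma^2\ge\frac1K\,\mathbb E\,\Big(\sum_{j=1}^Ku_j\Big)^2 .
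$$

Along the subsequence, the right side has a limit of at least $Ku_*^2$. As $K$ is arbitrary, $\sigma\to\infty$. ∎

The proof shows that the critical chain consists of long domains of the clean phases. Such Imry–Ma domains are familiar from disordered Peierls chains [18]. Their expected length $w^{-2}$ suggests $\sigma\propto1/w$, but we have not proved this rate.

## VIII. Discussion

For many colors, the rounded Ashkin–Teller transition has $\psi=1/2$ at every disorder strength. Its gap and end-to-end correlation follow the joint Brownian law of the random Ising chain, and its Griffiths exponent is of order $1/\delta$. The first-order origin leaves these exponents unchanged. It shows up in the amplitude, which diverges for weak disorder. Theorem 4 takes $w\to0$ after the scaling limit, since $N_0$ and the other constants depend on the disorder.

The results have definite limits. They concern the action (1) with $J>g_+$ and with smooth disorder densities. They do not give the power law of the average correlation.

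Most importantly, our bounds determine the drift of the two comparison walks only up to $O(\eta)$. At fixed $N$ we therefore obtain the activated law for $L\ll N/\ln N$, and beyond that length only $z\ge c(N/\ln N)^{1/2}$. The argument does not establish $z=\infty$ at fixed $N$, and it does not reach three colors.

## References

1. B. M. McCoy and T. T. Wu, Phys. Rev. **176**, 631 (1968).
2. D. S. Fisher, Phys. Rev. Lett. **69**, 534 (1992); Phys. Rev. B **51**, 6411 (1995).
3. D. S. Fisher and A. P. Young, Phys. Rev. B **58**, 9131 (1998).
4. G. S. Grest and M. Widom, Phys. Rev. B **24**, 6508 (1981); E. Fradkin, Phys. Rev. Lett. **53**, 1967 (1984).
5. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); M. Aizenman, R. L. Greenblatt, and J. L. Lebowitz, J. Math. Phys. **53**, 023301 (2012).
6. T. Senthil and S. N. Majumdar, Phys. Rev. Lett. **76**, 3001 (1996); P. Goswami, D. Schwab, and S. Chakravarty, Phys. Rev. Lett. **100**, 015703 (2008).
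7. F. Hrahsheh, J. A. Hoyos, and T. Vojta, Phys. Rev. B **86**, 214204 (2012); H. Barghathi *et al.*, arXiv:1404.2509.
8. A. Bellafard and S. Chakravarty, arXiv:1405.7408.
9. A. K. Ibrahim and T. Vojta, arXiv:1612.05617.
10. D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).
11. C.-E. Pfister and Y. Velenik, J. Stat. Phys. **88**, 1295 (1997); L. Chayes and J. Machta, Physica A **239**, 542 (1997).
12. G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1–3.
13. L. Onsager, Phys. Rev. **65**, 117 (1944); B. Kaufman, Phys. Rev. **76**, 1232 (1949).
14. F. Iglói and H. Rieger, Phys. Rev. B **57**, 11404 (1998); R. Juhász, arXiv:2206.11575.
15. D. M. Topkis, Oper. Res. **26**, 305 (1978).
16. M. Aizenman and R. Peled, arXiv:1808.08351.
17. C. M. Newman and A. L. Wright, Ann. Probab. **9**, 671 (1981).
18. M. V. Mostovoy, M. T. Figge, and J. Knoester, arXiv:cond-mat/9711107.
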